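\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_{p}}

\begin{document}
\title{On $p$-adic non-abelian Lubin-Tate theory for $\GL(2)$ \\
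in equal characteristic, \\ and multiplicity one at a single place}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a local field of characteristic $p$. Using the crystalline
cohomology of the Drinfeld tower, we attach a unitary $p$-adic Banach
representation $B(M)$ of $\GL_2(F)$ to an isocrystal $M$ of rank two over $F$
with irreducible Weil representation. We show that $B(M)$ maps non-trivially to
the $p$-adic completion of a local component of a cusp form if and only if $M$
is the local isocrystal of that form. As an application, we prove that a cuspidal
automorphic representation of $\GL(2)$ over a function field of characteristic
$p$ is determined up to twist by the $p$-adic completion of one supercuspidal
local component, unless almost all of its Satake parameters are $p$-adic units.
\end{abstract}

\section{Introduction}
Let $F$ be a non-archimedean local field of residue characteristic $p$.
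For $\ell \neq p$, the $\ell$-adic cohomology of the Lubin-Tate and Drinfeld
towers realizes the local Langlands and Jacquet-Langlands correspondences.
This is the non-abelian Lubin-Tate theory (NALT), formulated in \cite{Ca} and
established in \cite{Bo}, \cite{HT} and \cite{Ha} (cf.\ \cite{Da}).
For $\GL(2)$ in odd equal characteristic, Tsushima \cite{Ts} proves it by a local
method. He finds the supercuspidal part of the cohomology on the reductions of
affinoids (cf.\ \cite{We}; see \cite{On} and \cite{Ta} for recent work on such
affinoids).

For $F=\mathbb{Q}_p$, there is a much finer theory at $\ell=p$.
Following an idea of Breuil \cite{Br}, the information in a $p$-adic Galois
representation which is lost in its Weil-Deligne representation is recorded by
a $p$-adic completion of the corresponding smooth representation of
$\GL_2(\mathbb{Q}_p)$ (cf.\ \cite{Co} and \cite{CDP}). These completions
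occur in spaces of modular forms by \cite{Em}, and in the cohomology of the
Drinfeld tower by \cite{Pa}, \cite{DLB} and \cite{CDN}. For a finite extension $F$
of $\mathbb{Q}_p$, Scholze \cite{Sc} recovers local Galois representations
from the action of $\GL_2(F)$ on $p$-adic automorphic forms.
We have found no counterpart of these results in the literature when $F$ has
characteristic $p$.

In this paper, we give such a counterpart for supercuspidal representations of
$G=\GL_2(F)$, for every $p$. Galois representations are replaced by isocrystals
with Frobenius structure, such as the Dieudonn\'e module of an elliptic curve over
$F$. The outcome has a global consequence for which we know no analogue over number
fields.

Let $K$ be a function field with a place $v$ such that $K_v=F$. Let $\Pi$ be a
cuspidal automorphic representation of $\GL_2(\A_K)$ with $p$-adic coefficients
and with central character of finite order. The supremum of the $p$-adic
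absolute values of a cusp form defines an invariant norm on $\Pi_v$.
We write $\widehat{\Pi}_v$ for the completion. Assume that $\Pi_v$ is
supercuspidal. Our results are the following; in the first two, central characters
are normalized by an unramified twist.
\begin{itemize}
\item To an isocrystal $M$ over $F$ whose Weil representation corresponds to a
supercuspidal representation $\pi$, the Drinfeld tower attaches a completion
$B(M)$ of $\pi$. If this completion is non-zero, it determines $M$
(Theorem \ref{local}).
\item There is a non-zero continuous $G$-map $B(M) \to \widehat{\Pi}_v$ if and only
if $M$ is the restriction to $F$ of the isocrystal of $\Pi$. In particular, the
Banach representation $\widehat{\Pi}_v$ determines this restriction
(Theorem \ref{lg}).
\item Assume that infinitely many Satake parameters of $\Pi$ are not $p$-adic
units, and let $\Pi'$ be another cuspidal representation. Then there is a non-zero
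continuous $G$-map $\widehat{\Pi}_v \to \widehat{\Pi}'_v$ if and only if
$\Pi' \simeq \Pi \otimes \eta$ for a character $\eta$ of finite order with
$\eta_v=1$ (Theorem \ref{one}).
\end{itemize}
The last assertion is our main result. The strong multiplicity one theorem needs
almost all the smooth local components of $\Pi$. After $p$-adic completion,
one component suffices. The hypothesis holds for all non-isotrivial elliptic curves.
For a form with algebraic coefficients which is not of Artin type, it holds for
at least one $p$-adic embedding of the coefficients (Remark \ref{sharp}).

We prove that $B(M) \neq 0$ whenever $M$ comes from a cusp form over some
function field with completion $F$. This covers all elliptic curves over $F$ with
irreducible Tate module (Corollary \ref{ell}). We do not know whether
$B(M) \neq 0$ for every $M$, nor whether the map $B(M) \to \widehat{\Pi}_v$ above is
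an isomorphism.

In \S \ref{2}, we study a semi-stable curve over $k[[u]]$ with infinitely many proper
components. Its first crystalline cohomology over $W(k)[[u]]$ turns out to be
compact and topologically free. We deduce that an isocrystal contained in it is
determined by its image in the cohomology of the components. This is the key
point. In \S \ref{3}, we apply it to the Drinfeld tower, where the cohomology of the
components is known by the NALT. In \S \ref{4}, we review Drinfeld modular curves.
In \S \ref{5}, we state the main theorems and reduce them to Proposition \ref{Main},
which is proved in \S \ref{6}.

\begin{notation*}
From now on, $F$ has characteristic $p$. We fix a uniformizer $\varpi$ of $F$.
We write $W_F$ for the Weil group, $\mathbf{C}$ for a completed algebraic closure, and
$D$ for the quaternion division algebra over $F$. A separable closure of a field
$K$ is denoted by $K^s$, and $G_K=\Gal(K^s/K)$. We fix $\ell \neq p$ and an
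isomorphism $\Qp \simeq \Ql$. The coefficient field $E \subset \Qp$ is a finite
extension of $\mathbb{Q}_p$ with ring of integers $\cO$. We enlarge it freely, so that
the finitely many irreducible representations under consideration are defined and
absolutely irreducible over $E$. The algebraic dual of a vector space $V$ is $V^*$.
\end{notation*}

\section{Crystalline cohomology of semi-stable curves}\label{2}
In this section, $k$ is a finite field with $Q=p^e$ elements, and $R=k[[u]]$.
We fix an embedding of $W=W(k)$ into $\cO$. We set $S=\cO[[u]]$, and let $\varphi$ be
the continuous $\cO$-algebra endomorphism of $S$ with $\varphi(u)=u^Q$.

\subsection{Preliminary on $\varphi$-modules}
A \emph{$\varphi$-module} is a finite free $S[1/p]$-module $M$ with a semi-linear map
$\varphi$ whose linearization is bijective. We set $M_0=M/uM$ and
$\widetilde{M}=M \otimes_{S[1/p]} E[[u]]$. Both parts of the next lemma are standard;
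the first is Dwork's trick (cf.\ \cite[\S 6]{dJ2}).

\begin{lemma}\label{dwork}
Let $M$ and $M'$ be $\varphi$-modules. \\
{\rm 1}.\ The map $\widetilde{M} \to M_0$ has a unique $E$-linear $\varphi$-equivariant
section $s$. It induces an isomorphism $M_0 \otimes_E E[[u]] \simeq \widetilde{M}$. \\
{\rm 2}.\ Let $\alpha \colon \widetilde{M}' \to \widetilde{M}$ be $E[[u]]$-linear and
$\varphi$-equivariant. If $\delta \alpha(M') \subset M$ for some non-zero
$\delta \in S[1/p]$, then $\alpha(M') \subset M$.
\end{lemma}
\begin{proof}
The operator $\varphi$ is bijective on $M_0$ and nilpotent on $uM/u^nM$.
Hence $M/u^nM \to M_0$ has a unique equivariant section for each $n$. This and
Nakayama's lemma give the first assertion.

We prove the second. In suitable bases, we have $\alpha A'=A \varphi(\alpha)$ with
invertible matrices $A$ and $A'$ over $S[1/p]$. Let $I$ be the fractional ideal of
$S[1/p]$ generated by $1$ and the entries of $\alpha$. Then $\varphi(I)$ generates $I$.
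By Weierstrass preparation, $I$ is generated by $h(u)^{-1}$ for a unique distinguished
polynomial $h$. We obtain $h(u^Q)=h(u)$, and hence $h=1$.
\end{proof}

\subsection{Freeness and compactness}\label{22}
Let $\fX$ be a separated formal scheme over $R$ which is locally \'etale over
$\Spf R\langle x,y \rangle/(xy-u)$. We assume the following on its special fiber $\fX_s$.
\begin{itemize}
\item[(a)] Every irreducible component $Y$ is smooth, proper and geometrically connected
over $k$, with supersingular (possibly zero) Jacobian. All nodes are $k$-rational.
\item[(b)] The set $\pi_0$ of connected components is finite, and no connected component
is quasi-compact.
\end{itemize}
We give $\fX$ the log structure defined by $\fX_s$. We give $S_n=W[u]/(p^n,u^n)$ the log
structure defined by $u$ and the divided powers on $(p)$. For an open subset
$U \subset \fX$, we consider the log crystalline cohomology (cf.\ \cite{Ka})
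\[
H_n(U)=H^1_{\crys}\bigl((U \otimes_R R/u^n)/S_n\bigr) \otimes_W \cO,
\qquad H=\varprojlim_n H_n(\fX).
\]
The $e$-th power of Frobenius defines a semi-linear endomorphism $\varphi$ of the
$S$-module $H$. We give $H$ the coarsest topology for which the maps to the discrete
groups $H_n(U)$, with $U$ quasi-compact, are continuous. Then $\varphi$ and
multiplication by elements of $S$ are continuous.

\begin{proposition}\label{free}
{\rm 1}.\ The module $H$ is the $(p,u)$-adic completion of a free $S$-module, and
$H/uH=H^1_{\crys}(\fX_s/W) \otimes_W \cO$, the Hyodo-Kato cohomology of $\fX_s$. \\
{\rm 2}.\ The topological group $H$ is profinite.
\end{proposition}
\begin{proof}
Since $\cO$ is finite and free over $W$, we may ignore $\otimes_W \cO$.
Let $\nu \colon \coprod Y \to \fX_s$ be the normalization. For a vector bundle
$\mathcal{F}$ on $\fX_s$, the cokernel of
$\mathcal{F} \hookrightarrow \nu_*\nu^*\mathcal{F}$ is supported on the nodes. Hence
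$H^i(\fX_s,\mathcal{F})=0$ for $i \geq 2$. By \cite[Proposition 3.14]{Ka}, the log scheme
$\fX \otimes R/u^n$ therefore has a log smooth lift to $S_n$. Let $C$ be the log de Rham
complex of the lift. It has two terms, both flat over $S_n$. It computes the
crystalline cohomology over $S_n$ by \cite[Theorem 6.4]{Ka}. Its base changes compute
the cohomology over $S_{n'}$ for $n' \leq n$ and over $W/p^n$. We have
$C \otimes k=[\cO_{\fX_s} \to \omega]$, where $\omega$ is the dualizing sheaf.

We prove the first assertion. The residue sequence shows that $H^1(\fX_s,\omega)$ is the
cokernel of the boundary map $\prod_{\mathrm{nodes}} k \to \prod_Y k$ of the dual graph.
This map is dual to the coboundary map on finitely supported functions on the vertices,
which is injective by (b). Hence $H^1(\fX_s,\omega)=0$, and so
$H^2(\fX_s,C \otimes k)=0$. By (a), we have $H^0(\fX_s,C \otimes k)=k^{\pi_0}$.
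By induction on the length, we obtain
\[
N^{\pi_0} \xrightarrow{\sim} H^0(\fX_s,C \otimes N), \qquad H^2(\fX_s,C \otimes N)=0
\]
for every finite $S_n$-module $N$. Thus the functor $N \mapsto H^1(\fX_s,C \otimes N)$ is
exact. It follows that this functor is $H_n(\fX) \otimes_{S_n} -$, and that $H_n(\fX)$ is
flat, hence free, over the artinian ring $S_n$. A lift to $H$ of a basis of $H_1(\fX)$ gives
a basis of every $H_n(\fX)$. The first assertion follows.

We prove the second. Call a projective system $(A_j)$ essentially finite if, for each $j$,
some map $A_{j'} \to A_j$ has finite image. If the outer terms of an exact sequence of three
systems have this property, so does the middle term. We exhaust $\fX_s$ by quasi-compact
open subsets $U_j$ such that the reduced closure $Z_j$ of $U_j$ lies in $U_{j+1}$.
The curve $Z_j$ is proper. Its ideal is locally generated by $0$, $1$, $x$ or $y$, so
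the differential of $C \otimes k$ induces $\cO_{Z_j} \to \omega|_{Z_j}$. The map
$H^i(U_{j+1},C \otimes k) \to H^i(U_j,C \otimes k)$ factors through the cohomology of this
complex on $Z_j$, which is finite. By d\'evissage, $(H^i(U_j,C))_j$ is essentially
finite for all $i$. In particular, it satisfies the Mittag-Leffler condition. Hence
$H_n(\fX)=\varprojlim_j H_n(U_j)$, and this group is profinite.
\end{proof}

By (a), we have $H^1_{\crys}(Y/W)=H^1(Y,W\cO_Y)$ for each $Y$. We set
\[
P=\prod_Y H^1_{\crys}(Y/W) \otimes_W \cO.
\]
By \cite[Theorem 4.19]{HK}, the Hyodo-Kato cohomology is computed by the de Rham-Witt
complex $W\cO_{\fX_s} \to W\omega^1$. Hence we have natural maps
\begin{equation}\label{r}
H \to H/uH \to H^1(\fX_s,W\cO_{\fX_s}) \otimes_W \cO \to P.
\end{equation}
Their composite is continuous for the product topology on $P$. Let $M$ be a
$\varphi$-module, and let $f \colon M \to H[1/p]$ be $S$-linear and $\varphi$-equivariant.
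We write $f_0 \colon M_0 \to (H/uH)[1/p]$ and $\bar{f} \colon M_0 \to P[1/p]$ for the induced
maps.

\begin{lemma}\label{slope}
Let $V$ be a finite-dimensional $E$-vector space with an endomorphism $\varphi$ whose
eigenvalues all have absolute value $|Q|^{1/2}$. Let $h \colon V \to (H/uH)[1/p]$ be a
$\varphi$-equivariant linear map whose image in $P[1/p]$ is zero. Then $h=0$.
\end{lemma}
\begin{proof}
The kernel of the last map in \eqref{r} is a quotient of $\prod_{\mathrm{nodes}} \cO$, on which
$\varphi$ is the identity. Hence $h(V) \subset N[1/p]$, where
$N=H^0(\fX_s,W\omega^1) \otimes_W \cO$ is the kernel of the middle map. Frobenius is divisible
by $p$ on $W\omega^1$, so $\varphi(N) \subset QN$. Take a lattice $V^{\circ}$ with
$h(V^{\circ}) \subset N$. Then $h$ maps the lattices $Q^{-j}\varphi^j(V^{\circ})$, $j \geq 0$,
into $N$. Their union is $V$. Since $H/uH$ is $p$-adically separated, we obtain $h=0$.
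\end{proof}

\subsection{Key proposition}
\begin{proposition}\label{key}
Let $M$ and $M'$ be $\varphi$-modules, with $S$-linear $\varphi$-equivariant maps
$f \colon M \to H[1/p]$ and $f' \colon M' \to H[1/p]$. Assume that $\bar{f}$ is injective, and
that the eigenvalues of $\varphi$ on $M_0$ have absolute value $|Q|^{1/2}$.
Let $\alpha_0 \colon M'_0 \to M_0$ be a $\varphi$-equivariant isomorphism with
$\bar{f}\alpha_0=\bar{f}'$. Then $\alpha_0$ lifts to an isomorphism of $\varphi$-modules
$M' \xrightarrow{\sim} M$.
\end{proposition}
\begin{proof}
By Lemma \ref{slope}, we have $f_0\alpha_0=f'_0$. Let $s$ and $s'$ be the sections in
Lemma \ref{dwork}.1. Let $\alpha \colon \widetilde{M}' \to \widetilde{M}$ be the
$E[[u]]$-linear isomorphism with $\alpha s'=s\alpha_0$. It commutes with $\varphi$. The maps
$f$ and $f'$ extend to maps from $\widetilde{M}$ and $\widetilde{M}'$ to
$\widetilde{H}=\varprojlim_n (H/u^nH)[1/p]$. The map
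\[
h=(f\alpha-f')s' \colon M'_0 \to \widetilde{H}
\]
is $\varphi$-equivariant and vanishes modulo $u$. Hence $h=\varphi^j h \varphi^{-j}$ vanishes
modulo $u^{Q^j}$ for every $j$. Thus $f\alpha=f'$.

Let $d$ be the rank of $M$. Since $f_0$ is injective, Proposition \ref{free}.1 allows us to
choose $d$ coordinates $\kappa \colon H \to S^d$ such that $\kappa f \colon M \to S[1/p]^d$ is
bijective modulo $u$. The map $\kappa$ extends to $\widetilde{H} \to E[[u]]^d$, and we have
$(\kappa f)\alpha=\kappa f'$. By Cramer's rule, $\delta\alpha(M') \subset M$ with
$\delta=\det(\kappa f) \neq 0$. Lemma \ref{dwork}.2 gives $\alpha(M') \subset M$.
By symmetry, $\alpha^{-1}(M) \subset M'$.
\end{proof}

Maps into $H$ will be obtained from the following well-known fact.

\begin{lemma}\label{extend}
Let $A$ be an abelian scheme over $R$. Every morphism from the generic fiber of $\fX$ to
the rigid generic fiber of $A$ extends uniquely to a morphism from $\fX$ to the formal completion of $A$.
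\end{lemma}
\begin{proof}
The uniqueness follows from flatness, so we may assume that $\fX$ is affine. By Raynaud's
theorem, the morphism extends to an admissible blow-up $b \colon \fX' \to \fX$.
Since $\fX$ is regular of dimension two, we may take $b$ to be a composite of blow-ups at
closed points. The exceptional fibers are connected unions of projective lines, so each of them
maps to a point of $A$. Since $b_*\cO_{\fX'}=\cO_{\fX}$, the morphism descends to $\fX$.
\end{proof}

\section{Completions attached to isocrystals}\label{3}
In this section, we define $B(M)$ and prove that it determines $M$.

\subsection{Review on the Drinfeld tower}\label{31}
Let $m \geq 1$, and set $\Delta=D^{\times}/\varpi^{\mathbb{Z}}(1+\varpi^m\cO_D)$.
Let $\Sigma$ be the quotient by $\varpi^{\mathbb{Z}}$ of the $m$-th layer of the Drinfeld tower,
with its standard descent to $F$ (cf.\ \cite{Dr1} and \cite{Ca}). It is a
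$G/\varpi^{\mathbb{Z}}$-equivariant \'etale $\Delta$-torsor over
$\Omega=\mathbb{P}^1_F \setminus \mathbb{P}^1(F)$. Let $\mathcal{A}_m$ be the finite set of
irreducible supercuspidal representations $\pi$ of $G$ whose Jacquet-Langlands transfer
$\mathrm{JL}(\pi)$ factors through $\Delta$.

We use the NALT in the following form (cf.\ \cite{Ca}, \cite{Ha} and \cite[\S 4.1]{Da}).
The representation $H^1_{\rm c}(\Sigma_{\mathbf{C}},\Ql)$ of $G \times \Delta \times W_F$ is the
direct sum of a part of Frobenius weight zero, which consists of twists of the Steinberg
representation, and of a part of weight one. The Tate twist by $(1)$ of the latter is
\begin{equation}\label{nalt}
\bigoplus_{\pi \in \mathcal{A}_m} \pi \otimes \rho_{\pi}^* \otimes \sigma_{\pi}^*.
\end{equation}
Here $\rho_{\pi}$ and $\sigma_{\pi}$ are $\mathrm{JL}(\pi)$ and the Langlands parameter of $\pi$,
up to duals and a half Tate twist. The precise normalization will not matter. Both are
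irreducible, $\sigma_{\pi}$ has dimension two, and $\sigma_{\pi}(1/2)$ has finite image.

\begin{lemma}\label{model}
There are a finite Galois extension $L/F$, with $\cO_L=R=k[[u]]$, and a
$G \times \Delta \times \Gal(L/F)$-equivariant model $\fX$ of $\Sigma_L$ which satisfies the
assumptions in \S \ref{22}. The representation
\[
\cV=\bigoplus_Y \bigl(H^1_{\crys}(Y/W) \otimes_W E\bigr)^*
\]
of $G \times \Delta \times W_F$ is isomorphic to \eqref{nalt}.
\end{lemma}
Here and below, $W_F$ acts linearly on crystalline cohomology by Fontaine's rule: if $w$ induces
$x \mapsto x^{p^j}$ on $\overline{k}$, we compose its semi-linear action through $\Gal(L/F)$
with the $(-j)$-th power of Frobenius. Thus the inertia group of $L$ acts trivially, and a
geometric Frobenius element of $L$ acts as $\varphi$.
\begin{proof}
The model is constructed as in the mixed characteristic case (cf.\ \cite[Appendix A]{CDN}).
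Take a free subgroup $\Gamma \subset G$ of rank at least two which acts freely and cocompactly
on the Bruhat-Tits tree. Then $\Gamma \backslash \Sigma$ is a smooth proper curve whose geometric
components have genus at least two. We choose $L$ so that it has stable reduction, with all
components, nodes and branches at the nodes rational, and with nodes of thickness at least two.
The map $\Sigma_L \to \Gamma \backslash \Sigma_L$ is a topological covering of Berkovich spaces,
so the stable model pulls back to $\Sigma_L$. The components of the pull-back correspond to the
points of $\Sigma_{\mathbf{C}}$ having no neighborhood isomorphic to an open disc or annulus.
Hence it is equivariant, and so is its minimal regular resolution $\fX$. The components of
$\fX_s$ are smooth and proper. Condition (b) holds because $\Sigma_L \to \Omega_L$ is finite
\'etale.

The group $H^1_{\rm c}(\Sigma_{\mathbf{C}},\Ql)$ has the usual filtration whose pieces of weights
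zero and two come from the dual graph, and whose piece of weight one is
$\bigoplus_Y H^1(Y_{\overline{k}},\Ql)$. By Poincar\'e duality, the $\ell$-adic analogue of $\cV$
is therefore \eqref{nalt}. The eigenvalues of Frobenius on each $H^1(Y_{\overline{k}},\Ql)$ are
thus $Q^{1/2}$ times roots of unity. This proves (a).

Both $\cV$ and its $\ell$-adic analogue are sums of representations induced from the stabilizers
of components $Y$. Such a stabilizer acts on the two cohomology groups of $Y$ through the same
quasi-isogenies of the Jacobian of $Y_{\overline{k}}$, so the two characters agree. Both
representations of the stabilizer are semisimple, because the powers of Frobenius act semisimply
and have finite index in its image. Hence they are isomorphic.
\end{proof}

For each $m$, we fix $L$ and $\fX$, and use the notation of \S \ref{2}. The group
$G \times \Delta$ acts $S$-linearly on $H$ and commutes with $\varphi$. We have equivariant maps
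\begin{equation}\label{HV}
H \to P \subset \cV^*=\bigoplus_{\pi \in \mathcal{A}_m} \pi^* \otimes \rho_{\pi} \otimes \sigma_{\pi}.
\end{equation}

\subsection{Construction of $B(M)$}\label{32}
Let $\pi$ be an irreducible supercuspidal representation of $G/\varpi^{\mathbb{Z}}$. We take the
least $m$ with $\pi \in \mathcal{A}_m$, and write $\rho=\rho_{\pi}$ and $\sigma=\sigma_{\pi}$.

By an \emph{isocrystal over $F$} with good reduction over $L$, we mean a
$(\varphi,\nabla)$-module over $W[[u]][1/p]$, that is, an isocrystal with Frobenius structure over
$R$, together with an action of $E$ and a descent datum for $\Gal(L/F)$. An abelian variety $A$
over $F$ with good reduction over $L$ gives the example
$H^1_{\crys}(A_R/W[[u]]) \otimes_{\mathbb{Z}_p} E$. Such an object $M$ decomposes according to the
embeddings $W \to E$. The factor of our fixed embedding, with the $e$-th power of Frobenius, is a
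$\varphi$-module, which we denote again by $M$. The group $W_F$ acts on $M_0$. We say that $M$ is
\emph{of type $\sigma$} if $M_0 \simeq \sigma$.

\begin{remark}\label{forget}
An isomorphism of the underlying $\varphi$-modules which is $W_F$-equivariant modulo $u$ comes
from an isomorphism of isocrystals over $F$. Indeed, Frobenius extends it uniquely to the other
factors. Its derivative is fixed by $\varphi$, and hence is zero because
$\varphi(du)=Qu^{Q-1}du$. It commutes with the descent data, because morphisms are determined
modulo $u$ by Lemma \ref{dwork}.1.
\end{remark}

Let $M$ be of type $\sigma$. We identify $M_0$ with $\sigma$. We choose a free $S$-submodule
$M^{\circ} \subset M$ with $M^{\circ}[1/p]=M$, and fix a non-zero vector $y_0 \in \rho$. Let
$\Hom_{\varphi}(M^{\circ},H)$ be the set of $S$-linear $\varphi$-equivariant maps $M \to H[1/p]$
which send $M^{\circ}$ into $H$.

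\begin{definition}
Let $\Lambda(M)$ be the set of $\lambda \in \pi^*$ for which there is
$f \in \Hom_{\varphi}(M^{\circ},H)$ such that, in \eqref{HV},
\[
\bar{f}(c)=\lambda \otimes y_0 \otimes c \quad \textrm{for all $c \in \sigma$}.
\]
For $x \in \pi$, we set $\|x\|_M=\sup_{\lambda \in \Lambda(M)}|\lambda(x)|$.
We define $B(M)$ to be the separated completion of $\pi$ for $\|\cdot\|_M$.
\end{definition}

The set $\Lambda(M)$ is a $G$-stable $\cO$-module. By the next lemma, $\|\cdot\|_M$ is a finite
$G$-invariant seminorm. Since $\pi$ is irreducible, it is a norm or zero. Up to equivalence, it is
independent of $M^{\circ}$, of the identification $M_0=\sigma$, and of $y_0$, since
$E[\Delta]y_0=\rho$. The lemma is a form of Schikhof duality (cf.\ \cite{ST}).

\begin{lemma}\label{polar}
The set $\Lambda(M)$ is compact for pointwise convergence on $\pi$. It contains every
$\lambda \in \pi^*$ such that $|\lambda(x)| \leq \|x\|_M$ for all $x \in \pi$.
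\end{lemma}
\begin{proof}
The set $\Hom_{\varphi}(M^{\circ},H)$ is closed in $H \times H$, so it is compact by
Proposition \ref{free}.2. The map $f \mapsto \bar{f}$ is continuous, and
$\lambda \mapsto (c \mapsto \lambda \otimes y_0 \otimes c)$ is a closed embedding of $\pi^*$ into
$\Hom(\sigma,\cV^*)$. The first assertion follows.

Let $\lambda$ be as in the second assertion, and let $V \subset \pi$ be finite-dimensional.
The image of $\Lambda(M)$ in $V^*$ is a compact $\cO$-module, so it is spanned by part of a basis
of $V^*$. By evaluating $\lambda$ on the dual basis, we see that this image contains $\lambda|_V$.
The closed sets $\{\mu \in \Lambda(M) \mid \mu|_V=\lambda|_V\}$ are therefore non-empty. By
compactness, so is their intersection.
\end{proof}

\begin{theorem}\label{local}
Let $M$ and $M'$ be isocrystals of type $\sigma$. If some non-zero linear form on $\pi$ is
continuous for both $\|\cdot\|_M$ and $\|\cdot\|_{M'}$, then $M \simeq M'$.
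\end{theorem}
\begin{proof}
By Lemma \ref{polar}, a non-zero multiple $\lambda$ of this form lies in
$\Lambda(M) \cap \Lambda(M')$. The corresponding maps $f$ and $f'$ satisfy $\bar{f}=\bar{f}'$ on
$\sigma$, and this map is injective. The eigenvalues of $\varphi$ on $\sigma$ have absolute value
$|Q|^{1/2}$. By Proposition \ref{key}, the identity of $\sigma$ lifts to an isomorphism of
$\varphi$-modules. We conclude by Remark \ref{forget}.
\end{proof}

\section{Preliminaries on cusp forms and modular curves}\label{4}
In this section, we collect the global facts which we need. Let $K$ be a function field with a
place $v$ and an isomorphism $K_v \simeq F$. We write $\A=F \times \A^v$ for its ring of adeles.
A cuspidal representation $\Pi=\Pi_v \otimes \Pi^v$ of $\GL_2(\A)$ is regarded as a space of
$E$-valued cusp forms. Its central character is always of finite order. Except in
Theorem \ref{one}, we assume that $\varpi \in G$ acts trivially on $\Pi$. This can be arranged by
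twisting by a finite order character of the degree.

\subsection{Completions of local components}
Cusp forms have compact support modulo the center, so they are bounded. Take a non-zero vector
$\xi \in \Pi^v$, and set
\[
\|x\|_{\Pi}=\sup_{g \in \GL_2(\A)}|(x \otimes \xi)(g)| \quad \textrm{for $x \in \Pi_v$}.
\]
Since $\Pi^v$ is irreducible, the equivalence class of this $G$-invariant norm is independent of
$\xi$. Let $\widehat{\Pi}_v$ be the completion. We take a small principal congruence subgroup
$U \subset \GL_2(\A^v)$ which fixes $\xi$.

\begin{lemma}\label{smooth}
{\rm 1}.\ Let $V$ be a direct sum of supercuspidal representations of $G/\varpi^{\mathbb{Z}}$, and
let $\Phi$ be a $G$-map from $V$ to the functions on $\GL_2(K) \backslash \GL_2(\A)/U$. Assume that,
at almost all places, the spherical Hecke operators act on $\Phi(V)$ by the eigenvalues of $\Pi$.
Then $\Phi(V) \subset \Pi^U$. \\
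{\rm 2}.\ Let $B$ be the completion of an irreducible supercuspidal representation $\pi$ of
$G/\varpi^{\mathbb{Z}}$ for an invariant norm $\|\cdot\|$. If there is a non-zero continuous
$G$-map $B \to \widehat{\Pi}_v$, then $\pi \simeq \Pi_v$, and $\|\cdot\|_{\Pi} \leq C\|\cdot\|$
for some constant $C$.
\end{lemma}
\begin{proof}
For $a \in \GL_2(\A^v)$, the constant term of $\Phi(x)$ at $(1,a)$ is a linear form in $x$ which
factors through the Jacquet module of $V$. Hence it is zero. Replacing $x$ by its translates, we see
that $\Phi(V)$ consists of cusp forms. The first assertion follows from the strong multiplicity
one theorem.

The space $\widehat{\Pi}_v$ is the closure of $\Pi_v \otimes \xi$ in the bounded functions. Its
elements have the Hecke eigenvalues of $\Pi$. By the first assertion, the non-zero map
$\pi \to \widehat{\Pi}_v$ takes values in $\Pi$. So $\pi \simeq \Pi_v$, and the map is
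$x \mapsto x \otimes \xi'$ with $\xi' \neq 0$. Its continuity gives the inequality.
\end{proof}

\subsection{Review on Drinfeld modular curves}\label{42}
Let $m$, $\Delta$ and $\Sigma$ be as in \S \ref{31}. We use Drinfeld's modular curves with pole at
$v$ and with level structure at the pole. For the following theorem, see \cite{Dr2}, \cite{Ca},
and the account in \cite[\S\S 2--3]{Qi}.

\begin{theorem}[Drinfeld]\label{drin}
There is a smooth projective curve $X$ over $K$, not necessarily geometrically connected, with an
action of $\Delta$ and of the Hecke correspondences of level $U$, which has the following
properties. \\
{\rm 1}.\ Compatibly with these actions, the complement of finitely many points in
$X_F^{\rm an}$ is isomorphic to
$\GL_2(K) \backslash \bigl(\Sigma \times \GL_2(\A^v)/U\bigr)$. \\
{\rm 2}.\ We have
\[
H^1(X_{K^s},\Ql) \simeq \bigoplus_{\Pi} \mathrm{JL}(\Pi_v) \otimes (\Pi^v)^U \otimes r_{\Pi}.
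\]
Here $\Pi$ runs through the cuspidal representations such that $\Pi_v$ is in the discrete series and
$\mathrm{JL}(\Pi_v)$ factors through $\Delta$. The representation $r_{\Pi}$ of $G_K$ is irreducible,
of dimension two and weight one. It corresponds to $\Pi$ at all places under the Langlands
correspondence, up to the normalization by a dual and a half Tate twist.
\end{theorem}

Let $J$ be the Jacobian of $X$. Let $A$ be the quotient of $J$ cut out by the irreducible
representations of $\Delta$ of dimension greater than one. Its cohomology is the part of the above
sum with $\Pi_v \in \mathcal{A}_m$. The inertia group of $L$ acts trivially on it by
Lemma \ref{model}. Hence $A$ has good reduction over $L$. We let endomorphisms act on cohomology by
pull-back, and multiply them accordingly.

Let $\Pi$ occur in the cohomology of $A$. The group $\Delta$ and the Hecke correspondences generate a
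semisimple subalgebra of $\End(A) \otimes E$. In it, we choose an idempotent $\epsilon_{\Pi}$ which has
rank one on $\mathrm{JL}(\Pi_v) \otimes (\Pi^v)^U$ and kills the other summands. Let $M_{\Pi}$ be the
image of $\epsilon_{\Pi}$ on the Dieudonn\'e isocrystal of $A$ with coefficients in $E$. Up to
isomorphism, it is independent of $U$ and $\epsilon_{\Pi}$. The trace of an endomorphism of an abelian
variety is the same on $\ell$-adic and on crystalline cohomology. Hence $M_{\Pi}$ has rank two, and has
the same Frobenius eigenvalues as $r_{\Pi}$ at the places of good reduction of $A$. Thus it is the
isocrystal which corresponds to $\Pi$ (cf.\ \cite{Ab}). We write $M_{\Pi,v}$ for its restriction to $F$,
as in \S \ref{32}.

For a field extension $K'/K$, we set
\[
\cE(K')=\End\bigl(A[p^{\infty}]_{K'}\bigr) \otimes_{\mathbb{Z}_p} E.
\]
We use two theorems of de Jong. The Dieudonn\'e functor on $p$-divisible groups over $k[[u]]$ is fully
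faithful by \cite{dJ1}. By \cite[Theorem 2.6]{dJ2}, we have
\begin{equation}\label{tate}
\cE(K)=\End(A) \otimes E.
\end{equation}

\begin{lemma}\label{sep}
For an embedding $K^s \subset F^s$ over $K$, we have $\cE(K^s)=\cE(F^s)$.
\end{lemma}
\begin{proof}
By the Dieudonn\'e-Manin theory, the endomorphism ring of a $p$-divisible group does not change under
an extension of algebraically closed fields. Hence an endomorphism over $F^s$ is defined over
$\overline{K}$. Its matrix on the Hopf algebra of $A[p^n]$, in a $K$-basis, has entries in
$\overline{K} \cap F^s$. Since $F/K$ is a separable field extension, this intersection is $K^s$.
\end{proof}

\section{Statement of main theorems}\label{5}
In this section, we deduce our main theorems from the following proposition, whose proof is given in
\S \ref{6}. We always use the least $m$ with $\Pi_v \in \mathcal{A}_m$.

\begin{proposition}\label{Main}
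Let $\Pi$ be a cuspidal representation such that $\pi=\Pi_v$ is supercuspidal. Then $M=M_{\Pi,v}$ is of
type $\sigma_{\pi}$, and $\|\cdot\|_{\Pi} \leq C\|\cdot\|_M$ for some constant $C$.
\end{proposition}

\subsection{Local-global compatibility}
\begin{theorem}\label{lg}
Let $\Pi$ be a cuspidal representation such that $\pi=\Pi_v$ is supercuspidal. \\
{\rm 1}.\ Let $M$ be an isocrystal of type $\sigma_{\pi}$. There is a non-zero continuous $G$-map
$B(M) \to \widehat{\Pi}_v$ if and only if $M \simeq M_{\Pi,v}$. \\
{\rm 2}.\ Let $K'$ be a function field with a place $v'$ such that $K'_{v'} \simeq F$, and let $\Pi'$ be
a cuspidal representation over $K'$. If there is a non-zero continuous $G$-map
$\widehat{\Pi}_v \to \widehat{\Pi}'_{v'}$, then $\Pi'_{v'} \simeq \pi$ and
$M_{\Pi',v'} \simeq M_{\Pi,v}$.
\end{theorem}
\begin{proof}
By Proposition \ref{Main}, the identity of $\pi$ extends to a continuous map
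\begin{equation}\label{dense}
B(M_{\Pi,v}) \to \widehat{\Pi}_v
\end{equation}
with dense image. Conversely, assume that there is a non-zero continuous $G$-map
$B(M) \to \widehat{\Pi}_v$. Evaluation at a suitable point of $\GL_2(\A)$ is a non-zero linear form on
$\pi$ which is continuous for $\|\cdot\|_{\Pi}$. It is continuous for $\|\cdot\|_M$ by
Lemma \ref{smooth}.2, and for $\|\cdot\|_{M_{\Pi,v}}$ by Proposition \ref{Main}. Hence
$M \simeq M_{\Pi,v}$ by Theorem \ref{local}.

In the second assertion, we have $\Pi'_{v'} \simeq \pi$ by Lemma \ref{smooth}.2. The composite of the
given map with \eqref{dense} is non-zero. We apply the first assertion to $\Pi'$.
\end{proof}

\begin{corollary}\label{ell}
Let $\mathcal{C}$ and $\mathcal{C}'$ be elliptic curves over $F$ whose $\ell$-adic Tate modules are
absolutely irreducible. Let $M$ and $M'$ be their isocrystals. Then $B(M)$ and $B(M')$ are non-zero. They
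are isomorphic as Banach representations of $G$ if and only if $\mathcal{C}[p^{\infty}]$ and
$\mathcal{C}'[p^{\infty}]$ are isogenous over $F$.
\end{corollary}
\begin{proof}
We first find a function field $K \subset F$ with completion $F$ which contains $j=j(\mathcal{C})$.
If $j$ is constant, any such field with the same constants as $F$ will do. Otherwise, $F$ is finite over
the closure $F_0$ of $\mathbb{F}_p(j)$. By Krasner's lemma, the separable closure $F_1$ of $F_0$ in $F$ is
the completion of a finite extension $K_1$ of $\mathbb{F}_p(j)$. We have $F=F_1^{1/p^n}$ for some $n$,
and we take $K=K_1^{1/p^n}$. The henselization of $K$ in $F$ has the same Galois group as $F$, so the
curves with invariant $j$ have the same twists over these two fields. Hence, after a finite extension of
$K$ inside $F$, the curve $\mathcal{C}$ is defined over $K$.

By the Langlands correspondence, $H^1(\mathcal{C}_{K^s},\Ql)$ is $r_{\Pi}$ for a cuspidal $\Pi$ with
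trivial central character, and $\Pi_v$ is supercuspidal. By the Tate conjecture for homomorphisms of abelian
varieties over $K$, due to Zarhin and Mori, $M_{\Pi}$ is the isocrystal of $\mathcal{C}$. Thus
$M=M_{\Pi,v}$, and $B(M) \neq 0$ by \eqref{dense}. Likewise $B(M') \neq 0$. If $B(M') \simeq B(M)$, then
$M' \simeq M$ by \eqref{dense}, Lemma \ref{smooth}.2 and Theorem \ref{lg}.1. The converse is clear.
Finally, isomorphy of isocrystals is unaffected by extending the coefficients from $\mathbb{Q}_p$ to $E$.
So it is equivalent to isogeny of the $p$-divisible groups by \cite{dJ1}.
\end{proof}

\subsection{Multiplicity one at a single place}
We use the unitary normalization of Satake parameters, so that their product at each place is a root of
unity.

\begin{theorem}\label{one}
Let $K$ be a function field of characteristic $p$, and let $v$ be a place of $K$. Let $\Pi$ and $\Pi'$ be
cuspidal representations of $\GL_2(\A)$ with central characters of finite order. Assume that $\Pi_v$ is
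supercuspidal, and that
\begin{itemize}
\item[$(*)$] for infinitely many places $w$, the Satake parameters of $\Pi_w$ are not $p$-adic units.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[{\rm (i)}] There is a non-zero continuous $\GL_2(K_v)$-map $\widehat{\Pi}_v \to \widehat{\Pi}'_v$.
\item[{\rm (ii)}] The Banach representations $\widehat{\Pi}_v$ and $\widehat{\Pi}'_v$ are isomorphic.
\item[{\rm (iii)}] We have $\Pi'=\Pi \otimes (\eta \circ \det)$ for a character $\eta$ of
$K^{\times} \backslash \A^{\times}$ of finite order with $\eta_v=1$.
\end{itemize}
\end{theorem}
\begin{proof}
Multiplication by $\eta \circ \det$ is a $G$-equivariant isometry if $\eta_v=1$. So (iii) implies (ii),
which implies (i). Assume (i). By twisting both representations by the same character, we may assume that
$\varpi$ acts trivially on $\Pi$, and hence on $\Pi'$. By Theorem \ref{lg}.2, we have $\Pi_v \simeq \Pi'_v$
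and $M_{\Pi,v} \simeq M_{\Pi',v}$. We take $U$ so small that both representations occur in the cohomology
of $A$, and write $\epsilon=\epsilon_{\Pi}$ and $\epsilon'=\epsilon_{\Pi'}$. By \cite{dJ1} and Galois descent,
the isomorphism and its inverse are given by elements
\[
\alpha \in \epsilon'\cE(F)\epsilon, \quad \beta \in \epsilon\cE(F)\epsilon'
\quad \textrm{with} \quad \beta\alpha=\epsilon, \quad \alpha\beta=\epsilon'.
\]
By Lemma \ref{sep}, they lie in $\cE(K^s)$.

By $(*)$, the two slopes of $M_{\Pi}$ are distinct at infinitely many places. The Newton polygon is constant
on a dense open subset of the curve, so the generic slopes are distinct. Hence, over $\overline{K}$, the
isocrystal $M_{\Pi}$ is the sum of two pieces of rank one with distinct slopes. Its endomorphism algebra
over $\overline{K}$ is $E \times E$, on which $G_K$ acts trivially. The algebra $\epsilon\cE(K^s)\epsilon$
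embeds equivariantly into it, so it is fixed by $G_K$. By Galois descent and \eqref{tate}, we obtain
\[
\epsilon\cE(K^s)\epsilon=\epsilon\bigl(\End(A) \otimes E\bigr)\epsilon=E\epsilon,
\]
where the last equality holds because $r_{\Pi}$ is irreducible. It follows that
$\epsilon'\cE(K^s)\epsilon=E\alpha$. Therefore $G_K$ acts on $\alpha$ through a character $\eta$.
Since $\alpha$ is defined over $F$, the character $\eta$ is trivial on $G_F$.

For $i=1,2$, we choose $c_i \in E^{\times}$ whose valuation is the $i$-th generic slope. The part of
$M_{\Pi}$ over $\overline{K}$ on which the absolute Frobenius equals $c_i$ is a line over $E$. The group $G_K$
acts on it through a continuous character $\chi_i$. We define $\chi'_i$ in the same way from $M_{\Pi'}$ and
$c_i$. The map $\alpha$ identifies these lines, so
\[
\chi'_i=\eta\chi_i \quad \textrm{for $i=1,2$}.
\]
Consider the open curve on which $A$ has good reduction and constant Newton polygon. There we have the slope
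filtration of \cite{Kz}, and unit-root isocrystals correspond to representations of the fundamental group by
\cite{Cr}. Hence $\chi_i$ is unramified at each point $w$ of this curve, and the Frobenius eigenvalues of
$M_{\Pi}$ at $w$ are $c_i^{\deg w}\chi_i(\mathrm{Frob}_w)$, where $\deg w$ is the degree over $\mathbb{F}_p$.
The same holds for $\Pi'$. So, for almost all $w$, the eigenvalues of $r_{\Pi'}(\mathrm{Frob}_w)$ are those of
$r_{\Pi}(\mathrm{Frob}_w)$ multiplied by $\eta(\mathrm{Frob}_w)$.

The character $\det r_{\Pi'}/\det r_{\Pi}$ has finite order. By the Chebotarev density theorem, so does
$\eta^2$, and then $r_{\Pi'} \simeq r_{\Pi} \otimes \eta$. By class field theory and strong multiplicity one,
we obtain (iii), with $\eta$ or $\eta^{-1}$ according to the normalization of $r_{\Pi}$.
\end{proof}

\begin{remark}\label{sharp}
1.\ A non-isotrivial elliptic curve is ordinary at almost all places, so its cuspidal representation satisfies
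$(*)$. In general, regard $\Pi$ as defined over $\overline{\mathbb{Q}}$, and suppose that $(*)$ fails for every
embedding into $\Qp$. The Satake parameters have bounded degree, have complex absolute value one, and are units
away from $p$. By Kronecker's theorem, almost all of them lie in a finite set of roots of unity. Then
$r_{\Pi}(1/2)$ has finite image, that is, $\Pi$ is of Artin type.

\noindent
2.\ Some hypothesis on $\Pi_v$ is necessary. The Steinberg representation has a finitely generated lattice
with irreducible reduction by \cite{BL}. Hence all its invariant norms are equivalent, and its completion
carries no global information.

\noindent
3.\ Let $p \equiv 5 \pmod 6$, and consider the curves $y^2=x^3+t\,a(t)\,x+t$ with
$0 \neq a(t) \in \mathbb{F}_p[t]$. Over $\mathbb{F}_{p^2}((t^{1/6}))$, they all reduce to $y^2=x^3+1$ with the
same Galois action. So their cuspidal representations have the same supercuspidal component at $t=0$.
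By Theorem \ref{one}, two of the resulting completions of this representation are isomorphic only if the curves
are isogenous up to a quadratic twist.
\end{remark}

\section{Proof of Proposition \ref{Main}}\label{6}
In this section, we pull back the crystalline classes of $A$ to $\fX$, and recover the cusp forms in $\Pi$ from
their restrictions to the components. We write $M=M_{\Pi,v}$, $\rho=\rho_{\pi}$ and $\sigma=\sigma_{\pi}$.
Let $A_R$ be the abelian scheme which extends $A_L$, and let $A_s$ be its special fiber. We choose $M^{\circ}$
inside $M \cap \bigl(H^1_{\crys}(A_R/W[[u]]) \otimes_W \cO\bigr)$.

\subsection{Pull-back to the Drinfeld tower}
Take a divisor on $X$ which has the same degree $N>0$ on all geometric components. Send a point $x$ to the class
of $Nx$ minus the part of this divisor on the component of $x$. This defines a $K$-morphism $X \to J$.
Let $\iota \colon X \to A$ be its composite with $J \to A$. For $a \in \GL_2(\A^v)$, Theorem \ref{drin}.1 gives
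$j_a \colon \Sigma \to X_F^{\rm an}$, $z \mapsto [z,a]$. We have
\begin{equation}\label{inv}
j_{\gamma a} \circ \gamma=j_a \quad \textrm{for $\gamma \in \GL_2(K)$}.
\end{equation}
By Lemma \ref{extend}, the map $\iota j_a$ extends to $\fX$. Pull-back on crystalline cohomology gives
\[
f_a \in \Hom_{\varphi}(M^{\circ},H).
\]
Note that the lattice $M^{\circ}$ does not depend on $a$. The $Y$-component of $\bar{f}_a$ is the pull-back by
$Y \to A_s$. Since $\iota j_a$ is defined over $F$, the map $\bar{f}_a \colon M_0 \to \cV^*$ is $W_F$-equivariant.

\begin{lemma}\label{nonzero}
For each non-zero $c \in M_0$, there is $a \in \GL_2(\A^v)$ such that $\bar{f}_a(c) \neq 0$.
\end{lemma}
\begin{proof}
It suffices to show that $A_s$ is generated by the images of the Jacobians of the components $Y$, as $Y$ and $a$
vary. We may check this over $\overline{k}$. Take a semi-stable model of $X$ over a finite extension of $L$.
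The map $J \to A$ has a section up to isogeny. Hence the identity component of the special fiber of the N\'eron
model of $J$ maps onto $A_s$, and its toric part maps to zero. So $A_s$ is generated by the Jacobians of the
normalized components $Z$ of positive genus of this model.

Such a component $Z$ is the residue curve of a point $z$ of type two of the Berkovich curve
$X_{\mathbf{C}}^{\rm an}$. By Theorem \ref{drin}.1, we have $z=j_a(y)$ for some $a$ and some point $y$ of
$\Sigma_{\mathbf{C}}$. The point $y$ is of type two, and its residue curve dominates $Z$. This residue curve has
positive genus, so $y$ lies in no open disc or annulus. Hence it is a component $Y$ of $\fX_s$. The map
$Y \to A_s$ induced by $\iota j_a$ is the composite of the surjection $Y \to Z$ and the map $Z \to A_s$ induced by
$\iota$. The claim follows.
\end{proof}

\subsection{Construction of cusp forms}
For $c \in M_0$ and $x \in \cV$, we define a function on $G \times \GL_2(\A^v)/U$ by
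\[
\Phi(c \otimes x)(g,a)=\bigl\langle \bar{f}_a(c),gx \bigr\rangle.
\]

\begin{lemma}\label{auto}
The map $\Phi$ is a non-zero $G$-map $M_0 \otimes \cV \to \Pi^U$.
\end{lemma}
\begin{proof}
It is clearly $G$-equivariant, and it is non-zero by Lemma \ref{nonzero}. By \eqref{inv}, we have
$\langle \bar{f}_{\gamma a}(c),\gamma x \rangle=\langle \bar{f}_a(c),x \rangle$. Hence $\Phi(c \otimes x)$ is left
invariant under $\GL_2(K)$.

Let $T=\coprod_i h_iU$ be a spherical Hecke operator at a place prime to $v$ and to the level. The morphisms
$\sum_i \iota j_{ah_i}$ and $T \circ \iota j_a$ from $\Sigma_L$ to $A_L^{\rm an}$ differ by a locally constant map.
Pull-back on $H^1$ is additive in a morphism to an abelian variety, and vanishes for constant morphisms. Hence
\[
\sum_i \bar{f}_{ah_i}(c)=\bar{f}_a(Tc).
\]
In $\End(A) \otimes E$, the element $T\epsilon_{\Pi}$ is $\epsilon_{\Pi}$ times the eigenvalue of $T$ on $\Pi^U$.
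Thus $\Phi(c \otimes x)$ has the Hecke eigenvalues of $\Pi$. By Lemma \ref{model}, $\cV$ is a sum of supercuspidal
representations. We conclude by Lemma \ref{smooth}.1.
\end{proof}

\subsection{Conclusion}
Since $\Pi^U=\pi \otimes (\Pi^v)^U$, Lemma \ref{auto} shows that each $\bar{f}_a(c)$ kills the summands of $\cV$
other than $\pi \otimes \rho^* \otimes \sigma^*$. So $\bar{f}_a$ is a $W_F$-map
\[
M_0 \to \pi^* \otimes \rho \otimes \sigma,
\]
and it is non-zero for some $a$. Since $\sigma$ is irreducible and $\dim M_0=\dim \sigma=2$, we obtain
$M_0 \simeq \sigma$. This is the first assertion of the proposition.

We identify $M_0$ with $\sigma$. By Schur's lemma, $\bar{f}_a(c)=b_a \otimes c$ with $b_a \in \pi^* \otimes \rho$.
We choose $\theta \in \rho^*$ such that the forms $\lambda_a=(1 \otimes \theta)(b_a) \in \pi^*$ are not all zero.
Since $\rho$ is absolutely irreducible, there are $n \geq 0$ and $\tau \in \cO[\Delta]$ such that $\tau$ acts on
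$\rho$ by $y \mapsto p^n\theta(y)y_0$. Then $\tau f_a \in \Hom_{\varphi}(M^{\circ},H)$ induces
$c \mapsto p^n\lambda_a \otimes y_0 \otimes c$. Hence
\begin{equation}\label{bound}
p^n\lambda_a \in \Lambda(M) \quad \textrm{for all $a \in \GL_2(\A^v)$}.
\end{equation}

Take $c \in \sigma$ and $c^* \in \sigma^*$ with $\langle c,c^* \rangle=1$. The map
$x \mapsto \Phi\bigl(c \otimes (x \otimes \theta \otimes c^*)\bigr)$ is a non-zero $G$-map $\pi \to \Pi^U$. So it
equals $x \mapsto x \otimes \xi$ for some non-zero $\xi \in (\Pi^v)^U$, which we may use to define
$\|\cdot\|_{\Pi}$. By \eqref{bound}, we have
\[
|(x \otimes \xi)(g,a)|=|\lambda_a(gx)| \leq |p|^{-n}\|gx\|_M=|p|^{-n}\|x\|_M
\]
for all $(g,a) \in \GL_2(\A)$. This completes the proof of Proposition \ref{Main}. \qed

\end{document}
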